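\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\aqprod}[3]{\left(#1;#2\right)_{#3}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The Moduli of Bailey Pair SPT-Cranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
A Bailey pair gives rise to an spt-type function together with an spt-crank, and
in many examples this crank explains Ramanujan type congruences modulo $3$, $5$,
or $7$. We determine which moduli can be explained in this way. For Bailey pairs
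satisfying a positivity condition, with no assumption of modularity, we prove that
the spt-crank can be equidistributed modulo $t$ on an arithmetic progression if and
only if $t\le 10$. In particular the primes that occur are exactly $2$, $3$, $5$,
and $7$. If ordinary cranks are adjoined in order to reach a larger modulus $t$,
then on the order of $\log t$ of them are necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A partition of $n$ is a way of writing $n$ as a sum of positive integers, with the
order of the summands ignored. In the partitions $4$, $3+1$, $2+2$, $2+1+1$, and
$1+1+1+1$ the smallest part appears $1$, $1$, $2$, $2$, and $4$ times. The total
number of such appearances over the partitions of $n$ is Andrews' function
$\spt(n)$, so that $\spt(4)=10$. Andrews \cite{Andrews} proved that $\spt(5n+4)$,
$\spt(7n+5)$, and $\spt(13n+6)$ are divisible by $5$, $7$, and $13$ respectively.

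Andrews, Garvan, and Liang \cite{AGL} explained the first two of these congruences
by a statistic called the spt-crank. Garvan and Jennings-Shaffer \cite{GJ1} found
analogues for overpartitions. Jennings-Shaffer \cite{JS} then observed that one may
start from a Bailey pair and read off both an spt-type function and its crank. Four
pairs from group A of Slater \cite{Slater} gave him six congruences, each explained
by the crank, and further pairs were treated in \cite{GJ2}. The moduli of his six
congruences are $3$, $5$, and $7$. No congruence modulo $11$ appears, although the
crank of ordinary partitions explains one \cite{Garvan1, AG}.

There are infinitely many Bailey pairs, so it is natural to ask which moduli the
construction can reach. For a single function of modular type such questions have
been studied. Ahlgren and Boylan \cite{AB} and Rolen \cite{Rolen} classified the
congruences modulo a prime $\ell$ on progressions $\ell n+b$ for the partition
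function and for $\spt(n)$. Closer to our subject, Bringmann and Kane \cite{BK} and
Zapata Rol\'on \cite{Zapata} used the circle method to prove inequalities for the
rank and the crank of partitions that rule out equidistribution for large odd
moduli. For the crank the threshold is $11$. These arguments depend on the
transformation law of the function in question. Here we answer the question for all
positive Bailey pairs at once, whether or not their generating functions have a
transformation law.

Throughout we write
\begin{align*}
	\aqprod{z}{q}{n}=\prod_{j=0}^{n-1}(1-zq^j),
	\qquad
	\aqprod{z_1,z_2}{q}{n}=\aqprod{z_1}{q}{n}\aqprod{z_2}{q}{n},
	\qquad
	C(z,q)=\frac{\aqprod{q}{q}{\infty}}{\aqprod{zq,z^{-1}q}{q}{\infty}},
\end{align*}
where $n=\infty$ is allowed. The last product generates the crank of ordinary
partitions. Sequences $\alpha$ and $\beta$ form a Bailey pair relative to $(1,q)$
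when
\begin{align*}
	\beta_n=\sum_{j=0}^n\frac{\alpha_j}{\aqprod{q}{q}{n-j}\aqprod{q}{q}{n+j}}.
\end{align*}
This system is triangular, so every sequence $\beta$ belongs to exactly one Bailey
pair. We take $\beta_0=1$. Given also a power series $P(q)$, the associated
\emph{spt-crank} is
\begin{align*}
	S(z,q)
	=\frac{P(q)}{\aqprod{z,z^{-1}}{q}{\infty}}
	\sum_{n=1}^\infty\aqprod{z,z^{-1}}{q}{n}q^n\beta_n
	=\sum_{N}\sum_{m}M(m,N)z^mq^N,
\end{align*}
and the associated spt-type function is $s(N)=\sum_m M(m,N)$. In \cite{AGL} and
\cite{JS} one has $P(q)=\aqprod{q}{q}{\infty}$. We may rewrite the definition as
\begin{align}\label{EqBlocks}
	S(z,q)=\sum_{n=1}^\infty b_n(q)T_n(z,q),
	\qquad
	b_n(q)=\frac{P(q)\beta_n}{\aqprod{q^{n+1}}{q}{\infty}},
	\qquad
	T_n(z,q)=\frac{q^n\aqprod{q^{n+1}}{q}{\infty}}{\aqprod{zq^n,z^{-1}q^n}{q}{\infty}}.
\end{align}
We call $S$ \emph{positive} if the $b_n$ are power series with nonnegative integer
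coefficients, not all zero, and $S(1,q)$ converges for $|q|<1$.

The spt-crank of \cite{AGL} has $b_n=1$. The four spt-cranks of \cite{JS} have
$b_n=q^{e}/\aqprod{q^{n+1}}{q}{n}$ with $e=0$, $n$, $n^2$, and $n^2-n$. The
spt-crank for overpartitions in \cite{GJ1} has $b_n=\aqprod{-q^{n+1}}{q}{\infty}$.
All of these are positive. When $P(q)=\aqprod{q}{q}{\infty}$ we have
$b_n=\aqprod{q}{q}{n}\beta_n$, and positivity is inherited along the Bailey chain.
Indeed, one step of the chain replaces $b_n$ by
$\sum_{j=0}^n q^{j^2}\genfrac{[}{]}{0pt}{}{n}{j}_q b_j$, where $b_0=1$.

For $t\ge2$ we say the crank is \emph{equidistributed modulo $t$ at $N$} if the $t$
sums
\begin{align*}
	\sum_{m\equiv j\!\!\pmod{t}}M(m,N),\qquad 0\le j<t,
\end{align*}
are equal. It follows then that $t$ divides $s(N)$. A congruence
$s(An+r)\equiv0\pmod{t}$ is explained by the crank when equidistribution holds at
$An+r$ for every $n\ge0$. Our main result is the following.

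\begin{theorem}\label{TheoremMain}
Let $t\ge2$. There is a positive spt-crank that is equidistributed modulo $t$ on
some arithmetic progression if and only if $t\le10$.
\end{theorem}

\begin{remark}
The primes $3$, $5$, and $7$ of \cite{JS} are therefore the only odd primes that a
positive spt-crank can explain. No positive spt-crank explains Andrews' congruence
modulo $13$, or Garvan's congruences \cite{Garvan2} for $\spt(n)$ modulo higher
powers of $5$, $7$, and $13$.
\end{remark}

We prove each direction in a more precise form. Equidistribution modulo $t$ at $N$
forces $\sum_m M(m,N)\cos(2\pi m/t)=0$, so the necessity of $t\le10$ follows from
the case $u=1/t$ of the next theorem.

\begin{theorem}\label{TheoremBias}
Let $S$ be a positive spt-crank and let $u$ be rational with $0<u\le1/11$. Every
arithmetic progression contains infinitely many $N$ for which
\begin{align*}
	\sum_m M(m,N)\cos(2\pi mu)>0.
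\end{align*}
\end{theorem}

For sufficiency we use Bailey pairs with the same denominator $\aqprod{q}{q}{2n}$
as those of \cite{JS}.

\begin{theorem}\label{TheoremExist}
Let $2\le t\le10$ and $h=\lfloor t/2\rfloor$. There are an integer $A$ and series
$c_1,\dots,c_h\in\Z_{\ge0}[[q]]$, convergent for $|q|<1$, with the following
property. Take $P(q)=\aqprod{q}{q}{\infty}$, $\beta_n=c_n(q)/\aqprod{q}{q}{2n}$ for
$1\le n\le h$, and $\beta_n=0$ for $n>h$. Then $S$ is positive, every $M(m,N)$ is
nonnegative, $s(N)>0$ for all $N\ge1$, and the crank is equidistributed modulo $t$
on the progression $An+A-1$.
\end{theorem}

Larger moduli can be reached by adjoining further partitions and adding multiples
of their cranks, as Rolen, Tripp, and Wagner \cite{RTW} did for colored partitions.
For $\mathbf{a}=(a_1,\dots,a_k)\in\Z^k$ we set
\begin{align*}
	S_{\mathbf{a}}(z,q)=S(z,q)\,C(z^{a_1},q)\cdots C(z^{a_k},q),
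\end{align*}
and define equidistribution in terms of the coefficients of $S_{\mathbf{a}}$. Our
last theorem determines, up to a constant factor, how many additional cranks are
required.

\begin{theorem}\label{TheoremColors}
If $S$ is positive and $S_{\mathbf{a}}$ is equidistributed modulo $t$ on an
arithmetic progression, then $t\le 11^{k+1}$. Conversely, if $k\ge18\log t+4$, then
there are $\mathbf{a}\in\Z^k$ and a positive $S$ such that $S_{\mathbf{a}}$ has
nonnegative coefficients and is equidistributed modulo $t$ on an arithmetic
progression.
\end{theorem}

In Section 2 we record the size of $C(z,q)$ near roots of unity and prove an
inequality for a dilogarithmic series. In Section 3 we find a single real point at
which every residue class of every $T_n(e^{2\pi iu},q)$ contributes positively.
This gives Theorem \ref{TheoremBias} without any further information about the
$b_n$. In Section 4 we prove Theorem \ref{TheoremExist} by solving a linear system
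in power series with nonnegative coefficients. Theorem \ref{TheoremColors} is proved
in Section 5. In Section 6 we interpret the new cranks on partition pairs, which
supplies the nonnegativity asserted in Theorems \ref{TheoremExist} and
\ref{TheoremColors}. Section 7 discusses the hypotheses and what remains open.

\section{Preliminary Estimates}

We write $\rho=e^{-\eps}$ with $0<\eps\le1$. With $\{v\}$ the fractional part of
$v$, we define
\begin{align*}
	B(v)=\{v\}^2-\{v\}+\frac16=\frac{1}{\pi^2}\sum_{j=1}^\infty\frac{\cos(2\pi jv)}{j^2},
	\qquad
	w(v)=12B(v)-1=1-12\{v\}+12\{v\}^2.
\end{align*}
The function $w$ is even, decreases on $[0,1/2]$, and takes values in $[-2,1]$. Our
first lemma is a standard consequence of the transformation of theta functions. It
is the only use of modularity in the paper.

\begin{lemma}\label{LemmaCrank}
Fix $u\in\Q$ and a primitive $d^{th}$ root of unity $\xi$, where $d\ge1$. Put
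$z=e^{2\pi iu}$. As $\eps\to0$,
\begin{align*}
	|C(z,\xi\rho)|\asymp\eps^{\sigma}\exp\left(\frac{\pi^2w(du)}{6d^2\eps}\right),
\end{align*}
where $\sigma=-1/2$ if $z\ne1$ and $\sigma=1/2$ if $z=1$.
\end{lemma}

\begin{proof}
Write $\xi=e^{2\pi ic/d}$ and $\tau=c/d+i\eps/(2\pi)$, so that
$q=e^{2\pi i\tau}=\xi\rho$. Choose $\gamma\in\mathrm{SL}_2(\Z)$ with bottom row
$(d,-c)$ and put $\tilde q=e^{2\pi i\gamma\tau}$. Then
$|\tilde q|=\exp(-4\pi^2/(d^2\eps))$, and Dedekind's eta function satisfies
\begin{align*}
	|\eta(\tau)|=|d\tau-c|^{-1/2}|\eta(\gamma\tau)|\asymp\eps^{-1/2}|\tilde q|^{1/24}.
\end{align*}
This settles the case $z=1$, since $C(1,q)=1/\aqprod{q}{q}{\infty}$.

For a nonzero class $\mathbf{v}=(v_1,v_2)\in\Q^2/\Z^2$, represented with
$0\le v_1<1$, put
\begin{align*}
	G_{\mathbf{v}}(\tau)=|q|^{B(v_1)/2}\left|\aqprod{y,q/y}{q}{\infty}\right|,
	\qquad y=e^{2\pi i(v_1\tau+v_2)}.
\end{align*}
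This is the absolute value of a Siegel function, and
$G_{\mathbf{v}}(\gamma\tau)=G_{\mathbf{v}\gamma}(\tau)$ by
\cite[Chapter 2, \S1]{KL}. The product shows that
$G_{\mathbf{v}}(\tau)\asymp|q|^{B(v_1)/2}$ as $\operatorname{Im}\tau\to\infty$. If
$z\ne1$, then $(0,u)\gamma^{-1}$ is a nonzero class with first coordinate $-du$.
Hence $G_{(0,u)}(\tau)\asymp|\tilde q|^{B(du)/2}$, and so
\begin{align*}
	|C(z,q)|=|1-z|\,|q|^{1/24}\frac{|\eta(\tau)|}{G_{(0,u)}(\tau)}
	\asymp\eps^{-1/2}|\tilde q|^{-w(du)/24},
\end{align*}
which is the stated estimate.
\end{proof}

\begin{lemma}\label{LemmaEleven}
If $0\le u\le1/11$ and $d\ge2$, then $w(u)\ge w(du)/d^2$. Equality holds only for
$u=1/11$ and $d=11$.
\end{lemma}

\begin{proof}
For $d\ge11$ we have $w(du)/d^2\le1/d^2\le1/121=w(1/11)\le w(u)$. For
$2\le d\le10$ we have $du<1$, and so
\begin{align*}
	w(u)-\frac{w(du)}{d^2}=\left(1-\frac1d\right)\left(1+\frac1d-12u\right).
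\end{align*}
This is positive because $11/10>12/11$.
\end{proof}

Lemmas \ref{LemmaCrank} and \ref{LemmaEleven} will control $T_n$ when $\rho^n$ is
close to $1$. For intermediate values of $\rho^n$ we need the following inequality.

\begin{lemma}\label{LemmaDilog}
If $0<u\le1/11$, $d\ge2$, and $0<x<1$, then
\begin{align*}
	D_d(x):=\sum_{\substack{j\ge1\\ d\nmid j}}\frac{(2\cos(2\pi ju)-1)x^j}{j^2}>0.
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi(v)=B(v)-B(dv)/d^2$. This function is continuous, even, and of period $1$.
For $0\le i<d$ it is linear on $[i/d,(i+1)/d]$ with slope $(2i+1)/d-1$. Thus $\psi$
is convex on $[0,1]$ and symmetric about $1/2$, and so it is nonincreasing on
$[0,1/2]$. Its mean over $[0,1/2]$ is zero, so Jensen's inequality gives
$\psi(1/4)\le0$. We set
\begin{align*}
	\Psi(v)=\psi(v+u)+\psi(v-u)-\psi(v)
	=\frac{1}{\pi^2}\sum_{d\nmid j}\frac{2\cos(2\pi ju)-1}{j^2}\cos(2\pi jv),
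\end{align*}
and examine $\Psi$ on three intervals.

For $0\le v\le u$, convexity and Lemma \ref{LemmaEleven} give
\begin{align*}
	\Psi(v)=\psi(u+v)+\psi(u-v)-\psi(v)\ge2\psi(u)-\psi(0)
	=\frac16\left(w(u)-\frac{w(du)}{d^2}\right)\ge0.
\end{align*}

For $u\le v\le1/2-u$ we have $\psi'(v+u)\le0$ and $\psi'(v-u)\le\psi'(v)$ wherever
these derivatives exist. Hence $\Psi$ is nonincreasing on this interval.

For $1/2-u\le v\le1/2$ we have $\Psi(v)=\psi(v-u)+\psi(1-v-u)-\psi(v)$. If
$1-v-u\ge v$, then $\Psi(v)\le\psi(v-u)$. Otherwise the points $v-u$ and $1-v-u$
lie in $[1-v-2u,v]$ and have the same sum as its endpoints, so convexity gives
$\Psi(v)\le\psi(1-v-2u)$. In either case
$\Psi(v)\le\psi(1/2-2u)\le\psi(1/4)\le0$.

It follows that for some $v_0$ we have $\Psi\ge0$ on $[0,v_0]$ and $\Psi\le0$ on
$[v_0,1/2]$. Moreover $\Psi$ has mean zero, and it is not identically zero since
its first Fourier coefficient is nonzero. The Poisson kernel
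$K_x(v)=1+2\sum_{j\ge1}x^j\cos(2\pi jv)$ is strictly decreasing on $[0,1/2]$.
Therefore
\begin{align*}
	D_d(x)=2\pi^2\int_0^{1/2}\Psi(v)\bigl(K_x(v)-K_x(v_0)\bigr)\,dv>0,
\end{align*}
as claimed.
\end{proof}

\section{Proof of Theorem \ref{TheoremBias}}

For a series $f(q)=\sum_N f_Nq^N$ that converges in the unit disc, we denote the
contribution of a residue class by
\begin{align}\label{EqComponent}
	[f]_{r,A}(\rho)=\sum_{N\equiv r\!\!\pmod{A}}f_N\rho^N
	=\frac1A\sum_{\xi^A=1}\xi^{-r}f(\xi\rho).
\end{align}
The essential point in the next statement is that one value of $\rho$ works for
all $n$.

\begin{proposition}\label{PropPositive}
Let $u$ be rational with $0<u\le1/11$, let $z=e^{2\pi iu}$, and let $A\ge1$. There
is $\rho_0<1$ such that
\begin{align*}
	[T_n(z,\cdot)]_{r,A}(\rho)>0
\end{align*}
for all $\rho_0\le\rho<1$, all $n\ge1$, and all $r$.
\end{proposition}

\begin{proof}
It is enough to prove this for $U_n(q)=q^{-n}T_n(z,q)$, which has real
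coefficients. We have $U_n=\exp(L_n)$, where
\begin{align}\label{EqLog}
	L_n(q)=\sum_{j=1}^\infty\frac{q^{nj}\left(2\cos(2\pi ju)-q^j\right)}{j(1-q^j)}.
\end{align}
In what follows $\xi\ne1$ is an $A^{th}$ root of unity and $d\ge2$ is its order.
Choose $0<\kappa\le1$ so that $|1-zv|\ge\kappa$ and $|1-\xi v|\ge\kappa$ for all
such $\xi$ and all $0\le v\le1$. We put
\begin{align*}
	x_0=\frac{1}{24A},\qquad \delta=\frac{\kappa^6}{16},
\end{align*}
and distinguish three ranges for $x=\rho^n$.

First suppose $x\le x_0$, and let $y=x/(1-\rho)$. On $|q|=\rho$ the terms of
\eqref{EqLog} with $j\ge2$ have total size at most $3xy\le y/(8A)$. At $q=\rho$ the
term $j=1$ is at least $(2\cos(2\pi/11)-1)y>2y/3$. At $q=\xi\rho$ it has size at
most $3(1-\rho)y/\kappa$. So for $\rho$ close to $1$, independently of $n$,
\begin{align*}
	L_n(\rho)\ge\frac y2,\qquad |L_n(\xi\rho)|\le\frac{y}{2A}.
\end{align*}
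Applying \eqref{EqComponent} to $U_n-1$, we find
\begin{align*}
	A\,[U_n]_{r,A}(\rho)\ge A\,[U_n-1]_{r,A}(\rho)
	\ge\left(e^{y/2}-1\right)-(A-1)\left(e^{y/(2A)}-1\right)>0.
\end{align*}
The last step uses $e^{y/2}-1\ge A(e^{y/(2A)}-1)$.

In the two remaining ranges we show that
\begin{align}\label{EqRatio}
	\frac{|U_n(\xi\rho)|}{U_n(\rho)}\longrightarrow0
	\qquad\text{as $\rho\to1$, uniformly in $n$.}
\end{align}
Since $U_n(\rho)>0$, this suffices by \eqref{EqComponent}.

Suppose $x_0\le x\le1-\delta$. After multiplication by $\eps$, the $j^{th}$ term of
\eqref{EqLog} is bounded on $|q|=\rho$ by $6(1-\delta)^j$. For fixed $j$, its value
at $q=\xi\rho$ is $(2\cos(2\pi ju)-1)x^j/j^2+o(1)$ if $d\mid j$ and is $o(1)$
otherwise, uniformly in $n$. At $q=\rho$ the first formula holds for every $j$.
Hence
\begin{align*}
	\eps\bigl(L_n(\rho)-\operatorname{Re}L_n(\xi\rho)\bigr)=D_d(x)+o(1)
\end{align*}
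uniformly in this range. By Lemma \ref{LemmaDilog}, $D_d$ has a positive minimum on
$[x_0,1-\delta]$. This gives \eqref{EqRatio}.

Finally suppose $x>1-\delta$. Here we use the factorization
\begin{align*}
	U_n(q)=C(z,q)\,\frac{\aqprod{zq,z^{-1}q}{q}{n-1}}{\aqprod{q}{q}{n}}.
\end{align*}
The product $\aqprod{zq,z^{-1}q}{q}{n-1}$ has absolute value at most $4^n$ at
$q=\xi\rho$ and is at least $\kappa^{2n}$ at $q=\rho$. At least $n/2$ of the
integers $1\le j\le n$ are not divisible by $d$, and $j=1$ is one of them. Since
$1-\rho^j<\delta$ for $j\le n$, we obtain
\begin{align*}
	\frac{\aqprod{\rho}{\rho}{n}}{\left|\aqprod{\xi\rho}{\xi\rho}{n}\right|}
	=\prod_{\substack{j\le n\\ d\nmid j}}\frac{1-\rho^j}{|1-\xi^j\rho^j|}
	\le\kappa^{-n}(1-\rho)\delta^{n/2-1}.
\end{align*}
As $4\kappa^{-3}\delta^{1/2}=1$, these bounds combine to give
\begin{align}\label{EqTop}
	\frac{|U_n(\xi\rho)|}{U_n(\rho)}
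	\le\frac{1-\rho}{\delta}\cdot\frac{|C(z,\xi\rho)|}{C(z,\rho)}.
\end{align}
The last quotient is bounded as $\rho\to1$, by Lemmas \ref{LemmaCrank} and
\ref{LemmaEleven}. This proves \eqref{EqRatio} in the third range.
\end{proof}

\begin{remark}
For $u=1/11$ and $d=11$ the last quotient in \eqref{EqTop} does not tend to zero.
This is what allows the ordinary crank to be equidistributed modulo $11$. For
spt-cranks the modulus $11$ is excluded by the factor $1-\rho$.
\end{remark}

Now let $S$ be positive. Since $T_n(1,q)-q^n$ has nonnegative coefficients, we have
$\sum_n b_n(\rho)\rho^n\le S(1,\rho)<\infty$. For $|z|=1$ the coefficients of
$T_n(z,q)$ are bounded in absolute value by those of
$q^n\aqprod{-q}{q}{\infty}/\aqprod{q}{q}{\infty}^2$. We may therefore rearrange
\eqref{EqBlocks} freely. With $z$ and $\rho$ as in Proposition \ref{PropPositive},
\begin{align}\label{EqSPositive}
	[S(z,\cdot)]_{r,A}(\rho)
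	=\sum_{n=1}^\infty\sum_{i=0}^{A-1}[b_n]_{i,A}(\rho)\,[T_n(z,\cdot)]_{r-i,A}(\rho)>0.
\end{align}
Because $M(-m,N)=M(m,N)$, the coefficient of $q^N$ in $S(z,q)$ is
$\sum_mM(m,N)\cos(2\pi mu)$. So this sum is positive for some $N\ge0$ in every
residue class, to every modulus. Given a progression and a bound $N_0$, we can find
a residue class to a larger modulus whose nonnegative members all lie in the
progression and exceed $N_0$. This proves Theorem \ref{TheoremBias}.

\section{Proof of Theorem \ref{TheoremExist}}

We begin with a general lemma. It is a version for power series of the principle,
going back to Poincar\'e and P\'olya, that positive values can be converted into
positive coefficients by a suitable multiplier. For modules over polynomial rings a
criterion of this kind is due to Einsiedler, Mouat, and Tuncel \cite{EMT}.
Inequalities between vectors are meant entrywise. We write $|\cdot|$ for the maximum
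norm and $\|\cdot\|$ for the corresponding matrix norm.

\begin{lemma}\label{LemmaSyzygy}
Let $W$ be an $h\times K$ matrix over $\Z[[Q]]$ whose entries converge for $|Q|<1$.
Suppose that for each $0\le Q<1$ the columns of $W(Q)$ generate $\R^h$ as a convex
cone. Then $Wf=0$ for some $f\in\Z_{\ge0}[[Q]]^K$ that converges for $|Q|<1$ and
has $f(0)>0$.
\end{lemma}

\begin{proof}
Let
\begin{align*}
	\Pi=\det(WW^T)I-W^T\operatorname{adj}(WW^T)W=\sum_{j\ge0}\Pi_jQ^j.
\end{align*}
This matrix has integer coefficients, converges for $|Q|<1$, and satisfies
$W\Pi=0$. Fix $0\le Q<1$. The matrix $W(Q)$ has rank $h$, so
$\det(W(Q)W(Q)^T)>0$. Writing the negative of the sum of the columns as a
nonnegative combination of the columns, we obtain a vector $\phi>0$ with
$W(Q)\phi=0$. Then $\Pi(Q)\phi>0$. This last condition is open in $Q$ and convex in
$\phi$. A partition of unity therefore gives a continuous function
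$\phi:[0,1)\to\R^K$ with $\Pi(Q)\phi(Q)>0$ for all $Q$.

Let $(Q_n)_{n\in\Z}$ be a nondecreasing sequence with $Q_n=0$ for $n\le0$ and
$0<Q_n<1$ for $n\ge1$, and put
\begin{align*}
	g(Q)=\sum_{n=0}^\infty\frac{\phi(Q_n)}{Q_1\cdots Q_n}Q^n.
\end{align*}
The coefficient of $Q^n$ in $\Pi g$, multiplied by $Q_1\cdots Q_n$, is
\begin{align}\label{EqSlow}
	\sum_{j\ge0}Q_nQ_{n-1}\cdots Q_{n-j+1}\,\Pi_j\phi(Q_{n-j}).
\end{align}
We compare this with $\sum_{j\ge0}Q_n^j\Pi_j\phi(Q_n)=\Pi(Q_n)\phi(Q_n)$. Let
$R_i=1-2^{-i}$. When $Q_n\le R_i$, the entries of $\Pi(Q_n)\phi(Q_n)$ are bounded
below by a positive constant depending only on $i$. In both sums the terms with
$j>J$ contribute at most $\max_{[0,R_i]}|\phi|\cdot\sum_{j>J}\|\Pi_j\|R_i^j$. By
uniform continuity of the remaining terms, there are $J_i\ge1$ and $\eta_i>0$ such
that \eqref{EqSlow} is positive whenever
\begin{align}\label{EqSlowCondition}
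	Q_n\le R_i\qquad\text{and}\qquad Q_n-Q_{n-J_i}\le\eta_i.
\end{align}

We choose the sequence in stages $i=1,2,\dots$. In stage $i$ it first stays at
$R_{i-1}$ for at least $J_i+\max_{[0,R_i]}|\phi|$ steps, and then rises to $R_i$ in
equal steps of size at most $\eta_i/J_i$. For $i=1$ the indices $n\le0$ provide the
initial pause. If $R_{i-1}<Q_n\le R_i$, then \eqref{EqSlowCondition} holds, and it
also holds for $n=0$. So all coefficients of $\Pi g$ are positive. Furthermore
$Q_n\to1$ and $|\phi(Q_n)|\le n$ for large $n$, so $g$ converges for $|Q|<1$.

It remains to make the coefficients integral. Multiply $g$ by a positive constant
so that every entry of $\Pi(0)g(0)$ is at least $1$, and put
\begin{align*}
	H(Q)=1+\frac{1}{1-Q}\sum_{j\ge0}\|\Pi_j\|Q^j.
\end{align*}
Let $g^*$ be obtained from $Hg$ by replacing each coefficient with its integer
part, and set
\begin{align*}
	f=\Pi g^*=H\,\Pi g-\Pi(Hg-g^*).
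\end{align*}
In each entry, the coefficients of $H\,\Pi g$ are at least those of $H$, while the
coefficients of $\Pi(Hg-g^*)$ are bounded in absolute value by those of $H-1$. Thus
$f$ has nonnegative integer coefficients and $f(0)>0$. It converges for $|Q|<1$, and
$Wf=0$.
\end{proof}

We carry out the construction in the generality needed for Theorem
\ref{TheoremColors}. Let $t\ge2$, $h=\lfloor t/2\rfloor$, and
$\zeta=e^{2\pi i/t}$. Let $k\ge0$, and suppose the integers $a_0=1,a_1,\dots,a_k$
satisfy
\begin{align}\label{EqCondition}
	\sum_{i=0}^k w\left(\frac{a_ij}{t}\right)<0\qquad\text{for $1\le j\le t-1$.}
\end{align}
We put $F(z,q)=\prod_{i=0}^kC(z^{a_i},q)$, and for $1\le n\le h$ we define
\begin{align}\label{EqV}
	V_n(z,q)
	=\frac{q^n\aqprod{q^{2n+1}}{q}{\infty}}{\aqprod{zq^n,z^{-1}q^n}{q}{\infty}}
	\prod_{i=1}^k\frac{C(z^{a_i},q)}{1-q}
	=\frac{q^n\aqprod{zq,z^{-1}q}{q}{n-1}}{(1-q)^k\aqprod{q}{q}{2n}}\,F(z,q).
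\end{align}

Let $p(z)$ be a real Laurent polynomial with $p(z)=p(z^{-1})$, and let $p^{(j)}$ be
the sum of its coefficients with exponent congruent to $j$ modulo $t$. We define
\begin{align*}
	\Lambda(p)=\left(p^{(1)}-p^{(0)},\dots,p^{(h)}-p^{(0)}\right)\in\R^h.
\end{align*}
Equidistribution modulo $t$ is the condition $\Lambda(p)=0$. The map $\Lambda$ is
surjective and has the same kernel as $p\mapsto(p(\zeta),\dots,p(\zeta^h))$. So
each nonzero linear form $\lambda$ on $\R^h$ can be written as
\begin{align}\label{EqForm}
	\lambda(\Lambda(p))=\sum_{j=1}^h\lambda_jp(\zeta^j),
\end{align}
with real $\lambda_j$ that are not all zero. We apply $\Lambda$ to each coefficient
of $V_n$ and write $\Lambda(V_n)=\sum_{N\ge0}v_{n,N}q^N$ with $v_{n,N}\in\Z^h$. This
series converges for $|q|<1$.

\begin{lemma}\label{LemmaNearOne}
There is $0<\rho_1<1$ with the following property. For $\rho_1\le\rho<1$, no
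nonzero linear form is nonnegative on all of the vectors
$[\Lambda(V_n)]_{r,t}(\rho)$ with $1\le n\le h$ and $0\le r<t$.
\end{lemma}

\begin{proof}
Suppose such forms exist for a sequence of values $\rho\to1$, and normalize them
by $\max_j|\lambda_j|=1$ in \eqref{EqForm}. Put
$Y_n(q)=\sum_j\lambda_jV_n(\zeta^j,q)$. The numbers $[Y_n]_{r,t}(\rho)$ are all
nonnegative, and therefore
\begin{align*}
	|Y_n(\zeta\rho)|\le Y_n(\rho).
\end{align*}
By Lemma \ref{LemmaCrank} with $d=1$ and by \eqref{EqCondition}, each
$F(\zeta^j,\rho)$ decays exponentially in $1/\eps$. The other factor on the right of
\eqref{EqV} grows at most like a power of $1/\eps$. Hence $Y_n(\zeta\rho)\to0$. At
$q=\zeta\rho$ the quantity $q^{-n}(1-q)^k\aqprod{q}{q}{2n}$ is bounded, so at this
point
\begin{align*}
	\sum_{j=1}^h\aqprod{\zeta^jq,\zeta^{-j}q}{q}{n-1}\,\lambda_jF(\zeta^j,q)\longrightarrow0
	\qquad\text{for $1\le n\le h$.}
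\end{align*}

Now $\aqprod{zq,z^{-1}q}{q}{n-1}$ is a polynomial of degree $n-1$ in $z+z^{-1}$
with leading coefficient $\pm q^{n(n-1)/2}$. The numbers $\zeta^j+\zeta^{-j}$ for
$1\le j\le h$ are distinct. So the $h\times h$ matrix with entries
$\aqprod{\zeta^jq,\zeta^{-j}q}{q}{n-1}$ has determinant equal to a nonzero constant
times a power of $q$, and its inverse remains bounded as $\rho\to1$. We conclude
that $\lambda_jF(\zeta^j,\zeta\rho)\to0$ for each $j$. However, Lemma
\ref{LemmaCrank} with $d=t$ shows that $|F(\zeta^j,\zeta\rho)|\to\infty$ for each
$j$, since $w=1$ at the integers. This contradicts the normalization.
\end{proof}

For a positive multiple $A$ of $t$, we define $W_{n,r}\in\Z[[Q]]^h$ by the
dissection
\begin{align*}
	\Lambda(V_n)=\sum_{r=0}^{A-1}q^rW_{n,r}(q^A).
\end{align*}

\begin{lemma}\label{LemmaCone}
There is a multiple $A$ of $t$ such that, for every $0\le Q<1$, the vectors
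$W_{n,r}(Q)$ with $1\le n\le h$ and $0\le r<A$ generate $\R^h$ as a convex cone.
\end{lemma}

\begin{proof}
Suppose not. Then for each multiple $A$ of $t$ there are $0\le\rho_A<1$ and a
linear form $\lambda_A$ of norm $1$ that is nonnegative on all of the vectors
$W_{n,r}(\rho_A^A)$. Multiplying by $\rho_A^r$ and summing over the $r$ in a
residue class modulo $t$, we see from Lemma \ref{LemmaNearOne} that
$\rho_A<\rho_1$. For fixed $n$ and $r$ it follows that
\begin{align*}
	\left|W_{n,r}(\rho_A^A)-v_{n,r}\right|
	\le\rho_1^{-r}\sum_{N\ge A}|v_{n,N}|\rho_1^N\longrightarrow0
	\qquad\text{as $A\to\infty$.}
\end{align*}
A limit point of the $\lambda_A$ is then a nonzero form that is nonnegative on
every $v_{n,N}$. This contradicts Lemma \ref{LemmaNearOne}.
\end{proof}

We fix such an $A$ and apply Lemma \ref{LemmaSyzygy} to the matrix with columns
$W_{n,r}$. This gives series $f_{n,r}\in\Z_{\ge0}[[Q]]$, convergent for $|Q|<1$ and
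with positive constant terms, such that $\sum_{n,r}f_{n,r}W_{n,r}=0$. We take
$P(q)=\aqprod{q}{q}{\infty}$ and
\begin{align}\label{EqPair}
	c_n(q)=\sum_{r=0}^{A-1}q^{A-1-r}f_{n,r}(q^A),
	\qquad
	\beta_n=\frac{c_n(q)}{(1-q)^k\aqprod{q}{q}{2n}}
	\qquad\text{for $1\le n\le h$,}
\end{align}
with $\beta_n=0$ for $n>h$. For $n\le h$ we have
$b_n=c_n/\bigl((1-q)^k\aqprod{q^{n+1}}{q}{n}\bigr)$, so $S$ is positive. Also
\begin{align}\label{EqSum}
	S_{\mathbf{a}}(z,q)=\sum_{n=1}^hc_n(q)V_n(z,q).
\end{align}
The terms of $\Lambda(S_{\mathbf{a}})$ with exponent congruent to $A-1$ modulo $A$
add up to
\begin{align*}
	q^{A-1}\sum_{n=1}^h\sum_{r=0}^{A-1}f_{n,r}(q^A)W_{n,r}(q^A)=0.
\end{align*}
We have proved the following.

\begin{proposition}\label{PropExist}
If \eqref{EqCondition} holds, then the spt-crank $S$ defined by \eqref{EqPair} is
positive, and $S_{\mathbf{a}}$ is equidistributed modulo $t$ on the progression
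$An+A-1$.
\end{proposition}

Now take $k=0$ and $t\le10$. On $[1/10,9/10]$ we have $w\le w(1/10)=-2/25$, so
\eqref{EqCondition} holds. Since $c_1(0)\ge1$ and $V_1(1,q)$ has a positive
coefficient at every $q^N$ with $N\ge1$, we have $s(N)>0$ for $N\ge1$. Together
with the nonnegativity of $M(m,N)$, which is shown in Section 6, this proves
Theorem \ref{TheoremExist}. Theorem \ref{TheoremMain} follows from Theorems
\ref{TheoremBias} and \ref{TheoremExist}.

\section{Proof of Theorem \ref{TheoremColors}}

Again we put $a_0=1$. Suppose that $t>11^{k+1}$, and divide $[0,1)^{k+1}$ into
half-open cubes of side $1/11$. Two of the $t$ points
$(\{a_0j/t\},\dots,\{a_kj/t\})$ with $0\le j<t$ lie in the same cube. Taking their
difference gives $j\not\equiv0\pmod{t}$ such that each $a_ij/t$ is at distance less
than $1/11$ from an integer. Let $z=e^{2\pi ij/t}$ and fix $A$.

For $\rho$ close to $1$, \eqref{EqSPositive} and the symmetry $z\mapsto z^{-1}$
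show that $[S(z,\cdot)]_{r,A}(\rho)>0$ for all $r$. Lemma \ref{LemmaCrank} and the
strict inequality in Lemma \ref{LemmaEleven} give
$|C(z^{a_i},\xi\rho)|=o(C(z^{a_i},\rho))$ for each root of unity $\xi\ne1$. So by
\eqref{EqComponent} we also have $[C(z^{a_i},\cdot)]_{r,A}(\rho)>0$ for all $r$ and
$i$, once $\rho$ is close enough to $1$. This property is preserved under products,
so $[S_{\mathbf{a}}(z,\cdot)]_{r,A}(\rho)>0$ for all $r$. As in Section 3, every
progression then contains an $N$ for which the coefficient of $q^N$ in
$S_{\mathbf{a}}(z,q)$ is nonzero. Since $z^t=1$ and $z\ne1$, equidistribution
modulo $t$ fails at this $N$.

For the converse, choose $a_1,\dots,a_k$ independently and uniformly modulo $t$.
Fix $1\le j\le t-1$ and let $t'=t/\gcd(j,t)$. The random variables $w(a_ij/t)$ are
independent, take values in $[-2,1]$, and have mean
\begin{align*}
	\frac{1}{t'}\sum_{m=0}^{t'-1}w\left(\frac{m}{t'}\right)=\frac{2}{t'^2}-1\le-\frac12.
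\end{align*}
Hoeffding's inequality \cite{Hoeffding} states that a sum of $k$ independent
variables, each confined to an interval of length $3$, exceeds its mean by at least
$y>0$ with probability at most $\exp(-2y^2/(9k))$. Thus, for $k\ge18\log t+4$,
\begin{align*}
	\operatorname{Prob}\left(\sum_{i=1}^kw\left(\frac{a_ij}{t}\right)\ge-1\right)
	\le\exp\left(-\frac{(k-2)^2}{18k}\right)\le e^{-(k-4)/18}\le\frac1t.
\end{align*}
Some choice of $\mathbf{a}$ avoids all $t-1$ of these events. As $w(j/t)\le1$, this
choice satisfies \eqref{EqCondition}. Proposition \ref{PropExist} gives the required
equidistribution, and the nonnegativity of the coefficients is shown in the next
section. This proves Theorem \ref{TheoremColors}.

\begin{remark}
For $0\le v\le1/2$ we have $w(v)+w(2v)=2-36v+60v^2$, which is negative for
$1/16\le v\le1/2$. So the single additional factor $C(z^2,q)$ already makes every
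modulus $t\le16$ attainable.
\end{remark}

\section{Partition Pair Cranks}

The cranks of Theorem \ref{TheoremExist} are statistics on actual sets, through an
interpretation due to Jennings-Shaffer \cite[Section 9]{JS}. By the $q$-binomial
theorem,
\begin{align}\label{EqPairs}
	\frac{q^n\aqprod{q^{2n+1}}{q}{\infty}}{\aqprod{zq^n,z^{-1}q^n}{q}{\infty}}
	=\sum_{j=0}^\infty\frac{z^{-j}q^{n(j+1)}}
	{(1-zq^n)\aqprod{zq^{n+j+1}}{q}{\infty}\aqprod{q}{q}{j}},
\end{align}
and the right side has nonnegative coefficients. By the theorem of Andrews and
Garvan \cite{AG}, the coefficient of $z^mq^N$ in $C(z,q)$ counts partitions of $N$
with crank $m$ when $N\ge2$. Since $C(z,q)=1+(z-1+z^{-1})q+\cdots$, it follows that
$C(z,q)/(1-q)$ has nonnegative coefficients. Hence so do the series $V_n$ in
\eqref{EqV} and the series $S_{\mathbf{a}}$ in \eqref{EqSum}. This is the
nonnegativity asserted in Theorems \ref{TheoremExist} and \ref{TheoremColors}.

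As shown in \cite{JS}, the series \eqref{EqPairs} enumerates the partition pairs
$(\pi_1,\pi_2)$ in which $\pi_1$ has smallest part $n$ and all parts of $\pi_2$ lie
in $[n,2n]$. If $\pi_2$ has $j$ parts, the exponent of $z$ is
\begin{align*}
	\#\{\text{parts of $\pi_1$ equal to $n$}\}-1
	+\#\{\text{parts of $\pi_1$ larger than $n+j$}\}-j,
\end{align*}
which is the statistic $\mbox{paircrank}_1$ of that paper. Let $\Omega_n$ be a set
of labels whose sizes have generating function $c_n(q)$. The function $s(N)$ of
Theorem \ref{TheoremExist} counts the triples $(\pi_1,\pi_2,\omega)$ of total size
$N$, where $(\pi_1,\pi_2)$ is such a pair with $n\le h$ and $\omega\in\Omega_n$.
When $N\equiv-1\pmod{A}$, the residue of $\mbox{paircrank}_1(\pi_1,\pi_2)$ modulo
$t$ divides these triples into $t$ classes of equal size. So one statistic from
group A, on suitably labeled pairs, realizes every modulus allowed by Theorem
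\ref{TheoremMain}.

\section{Remarks}

Some positivity hypothesis is necessary. If $P(q)=\aqprod{q}{q}{\infty}$,
$\beta_1=1$, and $\beta_n=0$ for $n\ge2$, then $b_1=1-q$ and $S(z,q)=qC(z,q)$. By
\cite{Garvan1} this is equidistributed modulo $11$ on the progression $11n+7$. If
arbitrary signs are allowed, every modulus occurs for a trivial reason. The products
$\aqprod{zq,z^{-1}q}{q}{n-1}$ form a basis, over $\Z[q,q^{-1}]$, for the
polynomials in $z+z^{-1}$. One can therefore choose $\beta$ so that $S(z,q)$
vanishes at all $t^{th}$ roots of unity other than $1$. In particular, our results
say nothing about those examples in \cite{GJ2} for which the $b_n$ have coefficients
of both signs.

Bailey pairs in base $q^D$ lead to series $\sum_nb_n(q)T_n(z,q^D)$. An example with
$D=2$ is the spt-crank of \cite{GJ1} for partitions without repeated odd parts. By
Proposition \ref{PropPositive}, for $\rho$ near $1$ the class $r$ modulo $A$ of
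$T_n(z,q^D)$ contributes positively when $\gcd(D,A)$ divides $r$, and otherwise it
contains no terms. The argument of Section 3 then shows that, for positive $b_n$,
such a crank is not equidistributed modulo $t\ge11$ on a progression unless $s(N)$
vanishes throughout that progression.

Theorem \ref{TheoremMain} concerns the congruences that a crank explains. It does
not bound the moduli of the congruences that hold, as $\spt(13n+6)$ shows. The
series $c_n$ in Theorem \ref{TheoremExist} are not given in closed form, and we have
no reason to expect them to be modular. It would be interesting to realize each of
the moduli $6$, $8$, $9$, and $10$ by a positive Bailey pair whose $\beta_n$ are
finite products.

Finally, we have not determined whether Proposition \ref{PropPositive} holds
coefficient by coefficient. Does $T_n(e^{2\pi iu},q)$ have nonnegative coefficients
for all $n\ge1$ and all $0\le u\le1/11$? If so, the convergence hypothesis could be
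removed from Theorem \ref{TheoremBias}.

\end{document}
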